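\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}

\begin{document}

\title[Interpolation and the $\mu_{1,n}$-quotients]{A short proof of the interpolation theorem\\ for the $\mu_{1,n}$-quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Interpolation, Nevanlinna--Pick problem, $\mu$-synthesis, cyclic vectors}
\subjclass[2020]{Primary: 30E05; Secondary: 47A56, 93B10, 93D21}

\begin{abstract}
Bharali proved that Nevanlinna--Pick interpolation in the unit ball of the structured singular value for $\{[w]\oplus z\I_{n-1}: z,w\in\C\}$ is equivalent, for generic data, to interpolation in a domain of dimension $2n-1$. We give a short, self-contained proof. Each generic matrix is written as a quotient $NR^{-1}$ of two matrices whose first rows list its invariants. One column operation verifies this formula, and the interpolant is obtained by substituting into it.
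\end{abstract}
\maketitle

\section{Introduction and Main Results}

The subject of this note is the family of \emph{$\mu_{1,n}$-quotients} introduced by Bharali \cite{Bh}. Fix $n\geq 2$, let $\D$ be the open unit disc, and attach to $(x,y)\in\C^n\times\C^{n-1}$ the polynomials
\[
 P(z;x):=\sum_{k=0}^{n-1}(-1)^k x_{k+1}z^k,\qquad
 Q(z;y):=1+\sum_{k=1}^{n-1}(-1)^k y_k z^k .
\]
The $\mu_{1,n}$-quotient is
\[
 \E_n:=\big\{(x,y): Q(z;y)-wP(z;x)\neq 0\ \text{ for all } z,w\in\overline{\D}\big\}.
\]

These domains come from robust control. Given a linear subspace $E\subseteq\C^{n\times n}$, Doyle's \emph{structured singular value} \cite{Do} is
\[
 \mu_E(A):=\big(\inf\{\|Z\| : Z\in E,\ \det(\I-AZ)=0\}\big)^{-1},
\]
where $\|\cdot\|$ is the operator norm, and $\mu_E(A)=0$ if there is no such $Z$. One of the problems of $\mu$-synthesis is this:
\begin{itemize}
\item[$(*)$] \emph{Decide whether some holomorphic map $\D\to\{A:\mu_E(A)<1\}$ takes prescribed values $W_1,\dots,W_M$ at prescribed points $\zeta_1,\dots,\zeta_M$.}
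\end{itemize}
When $E$ consists of the scalar matrices, Agler--Young \cite{AY} (for $n=2$) and Costara \cite{Co} reduced $(*)$, for non-derogatory data, to interpolation in the symmetrized polydisc. For the diagonal $2\times2$ matrices, Abouhajar, White and Young \cite[\S9]{AWY} found a similar reduction to the tetrablock $\E_2$. Bharali treated the space
\[
 E:=\{[w]\oplus z\I_{n-1}: z,w\in\C\}
\]
for every $n$. From now on $E$ is this space, and $\Omega_{1,n}:=\{A:\mu_E(A)<1\}$.

His theorem needs a little notation. Put $m:=n-1$, and split each $A\in\C^{n\times n}$ as
\[
 A=\begin{bmatrix} a& b\\ c& D\end{bmatrix},\qquad c\in\C^m,\quad D\in\C^{m\times m}.
\]
The vector $c$ is \emph{cyclic} for $D$ if $c,Dc,\dots,D^{m-1}c$ is a basis of $\C^m$. Let
\[
 \widetilde\Omega_{1,n}:=\{A\in\Omega_{1,n}: c \text{ is cyclic for } D\}.
\]
(In \cite{Bh}, $D$ is also required to be non-derogatory. This means that $D$ has a cyclic vector, so the set is the same.) For $J\subseteq\{1,\dots,n\}$, let $A_J$ be the principal submatrix indexed by $J$. Define $\pi_n(A):=(x,y)\in\C^n\times\C^{n-1}$ by
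\[
 x_j:=\sum_{|J|=j,\ 1\in J}\det A_J,\qquad
 y_j:=\sum_{|J|=j,\ 1\notin J}\det A_J .
\]

\begin{theorem}[{Bharali, \cite[Theorem 1.2]{Bh}}]\label{T:main}
For every $n\geq2$ the following hold.
\begin{enumerate}[1)]
\item The set $\Omega_{1,n}\setminus\widetilde\Omega_{1,n}$ is Lebesgue-null.
\item The map $\pi_n$ is holomorphic, and $\pi_n(\Omega_{1,n})=\E_n$.
\item Suppose $\zeta_1,\dots,\zeta_M\in\D$ are distinct and $W_1,\dots,W_M\in\widetilde\Omega_{1,n}$. A holomorphic $F:\D\to\Omega_{1,n}$ with $F(\zeta_j)=W_j$ for all $j$ exists if and only if a holomorphic $f:\D\to\E_n$ with $f(\zeta_j)=\pi_n(W_j)$ for all $j$ exists.
\end{enumerate}
\end{theorem}

The second main result of \cite{Bh} applies to arbitrary data, and we prove it too. Write $\Psi(z;x,y)$ for the rational function $P(z;x)/Q(z;y)$, taken in lowest terms.

\begin{theorem}[{Bharali, \cite[Theorem 1.3]{Bh}}]\label{T:nec}
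Suppose $\zeta_1,\dots,\zeta_M\in\D$ are distinct, $F:\D\to\Omega_{1,n}$ is holomorphic, and $W_j=F(\zeta_j)$. Then, for all $z\in\overline\D$,
\[
 \left[\frac{1-\overline{\Psi(z;\pi_n(W_j))}\,\Psi(z;\pi_n(W_k))}{1-\overline{\zeta_j}\zeta_k}\right]_{j,k=1}^M
\]
is positive semi-definite.
\end{theorem}

The proof of Theorem~\ref{T:main} in \cite{Bh} has three algebraic stages. First, $\pi_n$ is shown to be invariant under block-diagonal conjugation. Next, a matrix with prescribed invariants is found by solving a triangular system, which comes from a recursion for sums of principal minors. Finally, a uniqueness lemma shows that a suitable conjugate of this matrix has the correct first row. (These are Lemmas 2.2--2.4 there; our numbering follows the arXiv version.) Zapa{\l}owski \cite{Za} proved the inclusion $\pi_n(\Omega_{1,n})\subseteq\E_n$ for more general block structures. Gupta, Mandal, Pal and Paul \cite[\S8]{GMPP} have recently reproved part~(2) through transfer functions and companion matrices, showing in addition that the preimage can be taken to be a strict contraction. We know of no other proof of part~(3) for general $n$.

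We replace all three stages by one formula, \eqref{E:Phi} below. The same $n\times n$ determinant shows that this formula produces any prescribed invariants and, applied to a given generic matrix, identifies its first row. No computation with individual minors, conjugation invariance, Schur complement or transfer function is needed.

The ingredients have a history. The formula is a factored version of the controller canonical form of linear systems theory, and the basis used in Lemma~\ref{L:key}(b) is the classical one for that form; see \cite[Chapter~2]{Ka} and Remark~\ref{R:form}. The determinant is evaluated in the usual way for a companion pencil. Lemma~\ref{L:det} and Proposition~\ref{P:char} are essentially in \cite{Bh}, and are reproved here. Interpolating invertible matrices through their logarithms is the device used in \cite{AY,Bh}. Our contribution is the shorter argument that the factored form permits.

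\section{Two Preliminary Lemmas}

Throughout, $Z:=[w]\oplus z\I_m$. The first lemma lets us read off $\pi_n(A)$ from a determinant.

\begin{lemma}\label{L:det}
For $A\in\C^{n\times n}$, we have $\pi_n(A)=(x,y)$ if and only if
\[
 \det(\I-AZ)=Q(z;y)-wP(z;x)\quad\text{for all } z,w\in\C .
\]
\end{lemma}

\begin{proof}
Expand $\det(\I-AZ)$ by multilinearity in the columns. Taking the columns indexed by $J$ from $-AZ$, and the others from $\I$, gives the term $(-1)^{|J|}\det(A_J)\,wz^{|J|-1}$ if $1\in J$, and $(-1)^{|J|}\det(A_J)\,z^{|J|}$ if $1\notin J$. The empty set contributes $1$. Summing over $J$ gives the identity with $(x,y)=\pi_n(A)$. The converse holds because the polynomial $Q-wP$ determines $(x,y)$.
\end{proof}

We now come to the formula. Given $(x,y)\in\C^n\times\C^{n-1}$, denote the coefficients of $P$ and $Q$ by
\begin{equation}\label{E:pq}
 p_k:=(-1)^kx_{k+1}\quad(0\leq k\leq m),\qquad q_k:=(-1)^ky_k\quad(1\leq k\leq m).
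\end{equation}
Given also $U\in GL_m(\C)$, with columns $u_0,\dots,u_{m-1}$, form the $n\times n$ matrices
\[
 N:=\begin{bmatrix} p_0&\cdots&p_{m-1}&p_m\\ u_0&\cdots&u_{m-1}&0\end{bmatrix},\qquad
 R:=\begin{bmatrix} 1&q_1&\cdots&q_m\\ 0&u_0&\cdots&u_{m-1}\end{bmatrix}.
\]
Since $\det R=\det U\neq0$, the map
\begin{equation}\label{E:Phi}
 \Phi(x,y,U):=NR^{-1}
\end{equation}
is holomorphic on $\C^n\times\C^{n-1}\times GL_m(\C)$.

\begin{lemma}\label{L:key}
\leavevmode
\begin{enumerate}[(a)]
\item $\pi_n(\Phi(x,y,U))=(x,y)$ for all $x$, $y$ and $U$.
\item If $A\in\C^{n\times n}$ and $c$ is cyclic for $D$, then $A=\Phi(\pi_n(A),U)$ for some $U\in GL_m(\C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The last $m$ rows of $R-ZN$ are $[\,0\ \ U\,]-z[\,U\ \ 0\,]$. Hence $R-ZN=([1]\oplus U)\,T$, where
\[
 T:=\begin{bmatrix}
 1-wp_0& q_1-wp_1&\cdots& q_m-wp_m\\
 -z&1&&\\
 &\ddots&\ddots&\\
 &&-z&1
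 \end{bmatrix}.
\]
Number the columns of $T$ from $0$ to $m$, and add $z^k$ times column $k$ to column $0$ for $k=1,\dots,m$. Column $0$ becomes $(Q-wP,0,\dots,0)^{\mathsf T}$. The lower right $m\times m$ block is triangular with ones on its diagonal, so $\det T=Q-wP$. Using $\det(\I-\Phi Z)=\det(\I-Z\Phi)$, we get
\[
 \det(\I-\Phi Z)=\frac{\det(R-ZN)}{\det R}=\det T=Q(z;y)-wP(z;x).
\]
Lemma~\ref{L:det} now gives (a).

\smallskip
(b) As $c$ is cyclic, there are numbers $q_1,\dots,q_m$ such that
\[
 D^mc+q_1D^{m-1}c+\dots+q_mc=0.
\]
Put $u_k:=D^kc+q_1D^{k-1}c+\dots+q_kc$ for $0\leq k\leq m$. Then
\begin{equation}\label{E:rec}
 u_0=c,\qquad u_k=q_kc+Du_{k-1}\quad(1\leq k\leq m),\qquad u_m=0 .
\end{equation}
The vectors $u_0,\dots,u_{m-1}$ arise from the basis $c,Dc,\dots,D^{m-1}c$ by a triangular substitution with unit diagonal, so they are the columns of an invertible matrix $U$. Build $R$ from the $q_k$ and $U$. By \eqref{E:rec}, the last $m$ rows of $AR$ are
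\[
 [\,c\ \ D\,]\,R=[\,u_0\ \cdots\ u_{m-1}\ \ 0\,].
\]
Call the entries of the first row $p_0,\dots,p_m$, and define $(x,y)$ by \eqref{E:pq}. Then $AR=N$, that is, $A=\Phi(x,y,U)$. By (a), the point $(x,y)$ must be $\pi_n(A)$.
\end{proof}

\section{A Characterization of $\E_n$}

The remaining preparation consists of unwinding the definitions of $\E_n$ and $\mu_E$.

\begin{proposition}\label{P:char}
\leavevmode
\begin{enumerate}[(a)]
\item $\Omega_{1,n}=\pi_n^{-1}(\E_n)$.
\item $(x,y)\in\E_n$ if and only if $|P(z;x)|<|Q(z;y)|$ for all $z\in\overline\D$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The set $\{Z\in E:\det(\I-AZ)=0\}$ is closed, so the infimum defining $\mu_E(A)$ is attained unless this set is empty. Thus $\mu_E(A)<1$ exactly when $\det(\I-AZ)\neq0$ for every $Z\in E$ with $\|Z\|=\max(|z|,|w|)\leq1$. By Lemma~\ref{L:det}, this says that $\pi_n(A)\in\E_n$.

(b) For fixed $z$, the values $wP(z;x)$ with $|w|\leq 1$ fill the closed disc of radius $|P(z;x)|$ about $0$. This disc misses $Q(z;y)$ exactly when $|P(z;x)|<|Q(z;y)|$.
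\end{proof}

\section{Proofs of the Main Theorems}

\begin{proof}[The proof of Theorem~\ref{T:main}]
\textbf{1)} The set in question lies in the zero set of the polynomial
\[
 A\longmapsto\det[\,c\ \ Dc\ \cdots\ D^{m-1}c\,].
\]
This polynomial equals $1$ at the matrix with ones on the subdiagonal and zeros elsewhere. The zero set of a nonzero polynomial is Lebesgue-null.

\smallskip
\noindent\textbf{2)} The map $\pi_n$ is polynomial, and it maps $\C^{n\times n}$ onto $\C^{2n-1}$ by Lemma~\ref{L:key}(a). Proposition~\ref{P:char}(a) therefore gives $\pi_n(\Omega_{1,n})=\pi_n(\pi_n^{-1}(\E_n))=\E_n$.

\smallskip
\noindent\textbf{3)} Given $F$, take $f:=\pi_n\circ F$.

Conversely, let $f$ be given. By Lemma~\ref{L:key}(b), $W_j=\Phi(f(\zeta_j),U_j)$ for some $U_j\in GL_m(\C)$. Every invertible complex matrix has a logarithm, so $U_j=e^{L_j}$ for some $L_j\in\C^{m\times m}$. Lagrange interpolation yields a matrix polynomial $L$ with $L(\zeta_j)=L_j$ for all $j$. Set
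\begin{equation}\label{E:F}
 F(\zeta):=\Phi\big(f(\zeta),e^{L(\zeta)}\big),\qquad\zeta\in\D .
\end{equation}
Then $F$ is holomorphic and $F(\zeta_j)=W_j$. Lemma~\ref{L:key}(a) gives $\pi_n\circ F=f$, so $F(\D)\subseteq\Omega_{1,n}$ by Proposition~\ref{P:char}(a).
\end{proof}

\begin{remark}\label{R:form}
Let $e_1,\dots,e_m$ be the standard basis of $\C^m$, and put $S:=[\,e_2\ \cdots\ e_m\ \ 0\,]$, $p':=[\,p_1\ \cdots\ p_m\,]$ and $q':=[\,q_1\ \cdots\ q_m\,]$. Multiplying out \eqref{E:Phi} gives
\[
 \Phi(x,y,U)=([1]\oplus U)\begin{bmatrix}p_0&p'-p_0q'\\ e_1&S-e_1q'\end{bmatrix}([1]\oplus U)^{-1}.
\]
The middle factor is the controller canonical form mentioned in Section~1. Its lower right block is a companion matrix with the coefficients in the first row. In \cite{Bh} they are placed in the last column, and the first row of the whole matrix must then be found recursively. The proof above never expands the product $NR^{-1}$.
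\end{remark}

For the second theorem we use the necessity half of Pick's theorem \cite{Pi}: if $g:\D\to\D$ is holomorphic and $\zeta_1,\dots,\zeta_M\in\D$, then the matrix with entries $\big(1-\overline{g(\zeta_j)}g(\zeta_k)\big)/\big(1-\overline{\zeta_j}\zeta_k\big)$ is positive semi-definite.

\begin{proof}[The proof of Theorem~\ref{T:nec}]
Fix $z\in\overline\D$ and write $\pi_n(F(\zeta))=(x(\zeta),y(\zeta))$. By Proposition~\ref{P:char}, $|P(z;x(\zeta))|<|Q(z;y(\zeta))|$ for all $\zeta\in\D$. In particular the right-hand side never vanishes, and
\[
 g(\zeta):=\frac{P(z;x(\zeta))}{Q(z;y(\zeta))}=\Psi\big(z;\pi_n(F(\zeta))\big)
\]
is a holomorphic map of $\D$ into $\D$. Apply Pick's theorem to $g$.
\end{proof}

We close with a by-product of the formula.

\begin{remark}
The map $\Phi$ is a biholomorphism of $\E_n\times GL_m(\C)$ onto $\widetilde\Omega_{1,n}$. Indeed, if $A=\Phi(x,y,U)$, then the last $m$ rows of $AR=N$ are the relations \eqref{E:rec}. They put the columns of the invertible matrix $U$ in the span of $c,Dc,\dots,D^{m-1}c$, so $c$ is cyclic. Together with $(x,y)=\pi_n(A)$, they also express $(x,y,U)$ polynomially in the entries of $A$. Lemma~\ref{L:key} and Proposition~\ref{P:char}(a) then identify the image as $\widetilde\Omega_{1,n}$. Hence the interpolant \eqref{E:F} stays in $\widetilde\Omega_{1,n}$, and the holomorphic lifts of $f$ to $\widetilde\Omega_{1,n}$ are exactly the maps $\Phi(f,U)$ with $U:\D\to GL_m(\C)$ holomorphic.
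\end{remark}

\end{document}
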